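\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}

\title{Projectivised representations of an elliptic deformation of osp(2,2)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{titlepage}
\maketitle
\thispagestyle{empty}
\begin{abstract}
We construct an elliptic deformation of the enveloping algebra of osp(2,2) and prove a Poincar\'e--Birkhoff--Witt theorem for it. Outside an explicit set of exceptional parameters, we realise all its finite dimensional irreducible representations by matrix finite difference operators. This provides quasi-exactly solvable systems with theta function coefficients.
\end{abstract}
\vfill
\end{titlepage}

\section{Introduction}

A spectral problem is quasi-exactly solvable (Q.E.S.) when its operator preserves a known finite dimensional space of functions \cite{Tur}. Such operators are usually obtained as polynomials in the generators of a projectivised representation, that is, a representation by differential or finite difference operators. For scalar equations the algebra is sl(2), acting on the space $P_n$ of polynomials of degree at most $n$. For systems of two equations the basic example is osp(2,2) \cite{ShT}. Its four fermionic generators and its grading operator act on $P_{n-1}\oplus P_n$ as
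\begin{equation}\label{cl}
(V_1,V_2)=(1,x)\,\sigma_-,\qquad (W_1,W_2)=(n-x\partial_x,\ \partial_x)\,\sigma_+,\qquad T=\diag(n+1,n),
\end{equation}
where $\sigma_\pm=(\sigma_x\pm i\sigma_y)/2$. The bosonic generators are the anticommutators $\{V_i,W_j\}$.

Brihaye, Giller and Kosinski \cite{BGK} found a finite difference version of (\ref{cl}). They kept $V_i$ and $T$ and took
\begin{equation}\label{qop}
(W_1,W_2)=(-x^{n+1}D_qx^{-n},\ D_q)\,\sigma_+,\qquad D_qf=\frac{f(x)-f(qx)}{(1-q)x}.
\end{equation}
These operators represent a deformation U$_q$osp(2,2) modelled on that of Ref.~\cite{DFI}. For another $q$-deformation, the same authors later obtained the generic representations as $4\times4$ matrices \cite{BGK2}. Awata, Odake and Shiraishi \cite{AOS} realised all the algebras U$_q$sl$(M|N)$ by $q$-difference operators.

These constructions rest on the dilatation $x\to qx$ and on a Cartan generator $H$ which is diagonal on monomials. For sl(2) a more general theory exists. The Sklyanin algebra \cite{Sk} depends on an elliptic curve and on a step $\eta$. It acts by difference operators on theta functions, and the Askey--Wilson and Jackson operators arise from it as limits \cite{GZ}. Elliptic deformations are also known for affine superalgebras \cite{ZG}, for certain nilpotent superalgebras \cite{FO} and, with additional dynamical variables, for sl$(N)$ \cite{TV}. To our knowledge, no counterpart of the Sklyanin algebra has been given for osp(2,2).

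In this note we construct such a counterpart and its projectivised representations. The idea is to give up $H$ and to allow the structure constants to depend on $T$. We first study a class of relations which includes relations obeyed by the algebra of Ref.~\cite{BGK} (statements A, B, C). We then exhibit an elliptic member of the class (statement D) and realise its irreducible representations by difference operators (statement E, the main result). The operators (\ref{qop}) are recovered, up to a dilatation, as a double limit of one of the series.

To specify the algebra we use only $T$ and the fermionic generators, in the spirit of Palev's trilinear presentation \cite{Pal}. Entire functions $F$ of $T$ are admitted, and the relations
\begin{equation}\label{quad}
F(T)V_i=V_iF(T-1),\quad F(T)W_i=W_iF(T+1),\quad \{V_i,V_j\}=\{W_i,W_j\}=0
\end{equation}
are not deformed. We put $v=V_1V_2$, $w=W_1W_2$ and introduce the rows and columns
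\[
V=(V_1,V_2),\quad \tilde W=(W_2,-W_1),\quad
W=\begin{pmatrix}W_1\\ W_2\end{pmatrix},\quad
\tilde V=\begin{pmatrix}-V_2\\ V_1\end{pmatrix}.
\]
The anticommutation rules then read $\tilde VV=vI$ and $W\tilde W=wI$. Equivalently, $V_iV_j=\epsilon_{ij}v$ and $W_iW_j=\epsilon_{ij}w$, with $\epsilon$ antisymmetric and $\epsilon_{12}=1$. We write $L=WV$ for the matrix with entries $L_{ji}=W_jV_i$.

The deformation is fixed by a scalar $c(t)$, a $2\times2$ matrix $b(t)$ and a linear map $\rho_t$ on $2\times2$ matrices, all entire in $t$. We call $\cU$ the algebra defined by (\ref{quad}) and by the four cubic relations
\begin{align}
V\rho_T(L)&=\tilde W\,v\,c(T)+v\,\tilde W\,b(T),\label{R1}\\
\rho_T(L)\,W&=c(T)\,w\,\tilde V+b(T)\,\tilde V\,w.\label{R2}
\end{align}
The data are subject to two conditions which take the place of the Jacobi identities. For a map $\rho(X)=\sum_pA_pXB_p$ we set
\[
\rho^\sharp(X)=\sum_p\tr(A_pX)B_p,\qquad \rho^\flat(X)=\sum_p\tr(B_pX)A_p ,
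\]
and we denote by $X^\vee=(\tr X)I-X$ the adjugate of $X$. We require, for all $X$ and $t$,
\begin{equation}\label{J}
\begin{split}
\rho^\sharp_{t-1}\big((\rho_tX)^\vee\big)&=-c(t)\,X^\vee\, b(t-1),\\
\rho^\flat_{t-1}\big((\rho_tX)^\vee\big)&=-c(t)\,b(t-1)\,X^\vee .
\end{split}
\end{equation}

Let us check that U$_q$osp(2,2) obeys relations of this kind. In the notation of Ref.~\cite{BGK} we have $V_1=-2V_-$, $V_2=-2V_+$, $W_1=-\bar V_+$ and $W_2=\bar V_-$. With $[t]=(1-q^t)/(1-q)$, the deformed anticommutators are\footnote{The signs in Eq.~(13) of Ref.~\cite{BGK} are read so as to agree with its Eq.~(12) and with its operators.}
\[
E_1\equiv\{V_1,W_1\}=-[H-T/2],\qquad E_2\equiv\{V_2,W_2\}=[H+T/2],
\]
and $V_1,V_2,W_1,W_2$ shift $H$ by $-\frac12,\frac12,\frac12,-\frac12$. It follows that
\[
qE_2V_1=V_1(E_2-1),\qquad E_1V_2=V_2(qE_1-1),\qquad E_2+q^TE_1=[T].
\]
Multiply the first two equations on the right by $[T]$, and use the third in the terms $V_i[T]$. The result is (\ref{R1}) with $c(t)=[t]$, $b(t)=[t-1]\diag(1,q)$ and
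\begin{equation}\label{qdata}
\rho_t(X)=\begin{pmatrix}q^{t-1}X_{11}-[t-1]X_{22}&[t]X_{12}\\ {[t]}X_{21}&X_{22}-q[t-1]X_{11}\end{pmatrix}.
\end{equation}
The antiautomorphism $V_i\leftrightarrow W_i$, which fixes $H$ and $T$, then gives (\ref{R2}). Here
\[
\rho^\sharp_t(X)=\begin{pmatrix}q^{t-1}X_{11}+[t]X_{22}&-q[t-1]X_{12}\\ -[t-1]X_{21}&[t]X_{11}+X_{22}\end{pmatrix},
\]
and $\rho_t^\flat$ is obtained by moving the factor $q$ from the entry $12$ to the entry $21$. Both conditions (\ref{J}) reduce to the identity $[t-1]^2-[t][t-2]=q^{t-2}$. The value $q=1$ corresponds to osp(2,2). Like Sklyanin's relations, (\ref{R1}) and (\ref{R2}) are homogeneous, because the unit has been traded for a bosonic generator.

We now construct representations of $\cU$ for an arbitrary solution of (\ref{J}). For a complex number $t$, let $\cS_t$ be the algebra generated by the four entries of a matrix $L$, subject to the requirement that $LM$ and $ML$ be one and the same multiple of $I$:
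\begin{equation}\label{S}
LM=ML=d\,I,\qquad M\equiv\rho_t(L).
\end{equation}
The element $d$ is central, since $dL=LML=Ld$. Following Kac's method of induction \cite{Kac}, we attach to an $\cS_t$-module $N$ the sum of four copies of it,
\[
\cK(N)=N\oplus V_1N\oplus V_2N\oplus vN .
\]
The $V_i$ act by exterior multiplication, $T$ takes the values $t,t-1,t-1,t-2$, and for $f\in N$
\begin{equation}\label{K}
W_jf=0,\qquad W_jV_if=L_{ji}f,\qquad c(t)\,\tilde Wvf=VMf .
\end{equation}

\medskip\noindent
(A) {\it If $c(t)\neq0$, these formulas define a representation of $\cU$.}
\medskip

Write $c=c(t)$. A product of two $W$'s can be nonzero only on $vN$, where $c\,W\tilde Wvf=LMf=(df)I$. Hence the $W_j$ anticommute and
\begin{equation}\label{wv}
c\,wvf=df .
\end{equation}
Relation (\ref{R1}) holds on $N$ by definition, and all its terms vanish on $vN$. All terms of (\ref{R2}) vanish on $N$, and on $V_1N\oplus V_2N$ it follows from $ML=dI$ and (\ref{wv}).

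Two cases remain. Let $K$ be the matrix with entries $K_{ji}=V_iW_j$, so that $\tilde V\tilde W=-K^\vee$. Multiplying the last equation (\ref{K}) on the left by $\tilde V$, we get
\begin{equation}\label{Kv}
c\,Kvf=-vM^\vee f .
\end{equation}
Moreover, the definitions of $\rho^\sharp$ and $\rho^\flat$ give
\[
\big(V\rho(L)\big)_l=\sum_i\rho^\sharp(K)_{il}V_i,\qquad
\big(\rho(L)W\big)_k=\sum_jW_j\,\rho^\flat(K)_{kj}.
\]
On the vector $V_mf$, the $l$-th components of the two sides of (\ref{R1}) are therefore
\[
-c^{-1}v\sum_i\rho^\sharp_{t-1}(M^\vee)_{il}\,\epsilon_{im}f
\qquad\text{and}\qquad
v\sum_i\big(L^\vee b(t-1)\big)_{il}\,\epsilon_{im}f ,
\]
where we used $\tilde W_pV_m=\sum_iL^\vee_{ip}\epsilon_{im}$. They agree by the first condition (\ref{J}). On the vector $vf$, Eq.~(\ref{Kv}) and the second condition turn the left side of (\ref{R2}) into $\sum_jW_jv\,(b(t-1)L^\vee)_{kj}f$. Now the column with entries $\sum_jW_jvL^\vee_{kj}f$ is
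\[
\begin{pmatrix}-(\tilde WvL)_2f\\ (\tilde WvL)_1f\end{pmatrix}
=c^{-1}\begin{pmatrix}-(VML)_2f\\ (VML)_1f\end{pmatrix}
=c^{-1}\tilde V\,df=\tilde Vwvf .
\]
Multiplying by $b(t-1)$ gives the right side of (\ref{R2}), and (A) is proved.

There is a converse. In any representation of $\cU$, let $N$ be a subspace on which $T=t$, which is annihilated by the $W_j$ and stable under the $L_{ji}$. Since $W_kL_{ji}=\epsilon_{kj}wV_i$, we have $wV_iN=0$. Multiplying (\ref{R1}) on the left by $W$ and (\ref{R2}) on the right by $V$, we find $LM=ML=c(t)\,wv\,I$ on $N$. Thus $N$ is an $\cS_t$-module and (\ref{K}) holds. If $c(t)\ne0$, the space $\cU N$ is consequently a quotient of $\cK(N)$.

We can now determine the size of $\cU$. Let $|t\rangle$ be the class of $1$ in $\cU/\cU(T-t)$, and let $B_t$ be a set of words in the $L_{ji}$ which forms a basis of $\cS_t$.

\medskip\noindent
(B) {\it Assume that $c(t+j)\ne0$ for $0\le j\le3$ and that $d$ is not a zero divisor in $\cS_t,\cS_{t+1},\cS_{t+2}$. Then $\cU|t\rangle$ has the basis}
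\begin{equation}\label{PBW}
Y\,u\,Z\,|t\rangle,\qquad Y\in\{1,V_1,V_2,v\},\quad Z\in\{1,W_1,W_2,w\},\quad u\in B_{t+\deg Z}.
\end{equation}

Suppose that $Tf=sf$, $W_jf=0$ and $c(s)c(s+1)\neq0$. Relation (\ref{R2}) gives $wV_if=0$, so the vectors $L_{ji}f$ are again annihilated by $W$. The converse above applies to the span of all words in the $L_{ji}$ acting on $f$. Hence the vectors $Yuf$ with $u\in B_s$ span $\cU f$. Each successive quotient of
\[
\cU|t\rangle\supset \cU W_1|t\rangle+\cU W_2|t\rangle\supset\cU w|t\rangle\supset0
\]
is generated by such vectors $f$, with $s=t,t+1,t+2$ respectively. Therefore the vectors (\ref{PBW}) span.

A linear relation among them gives an element
\[
\sum_YY\,(x_Y+x_{Y1}W_1+x_{Y2}W_2+x'_Yw)
\]
which annihilates every vector with $T=t$ in every representation. Here the $x$'s are combinations of basic words. Acting on $1\in\cK(\cS_t)$ gives $x_Y=0$. Acting next on $V_i1\in\cK(\cS_{t+1})$ gives $\sum_kx_{Yk}L_{ki}=0$. Multiplication by $M$ yields $x_{Yk}d=0$, so $x_{Yk}=0$. Acting finally on $v1\in\cK(\cS_{t+2})$ gives $x'_Yd=0$, so $x_Y'=0$. This proves (B).

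In a finite dimensional irreducible representation, (\ref{quad}) shows that $T$ is diagonalisable and that its eigenvalues differ by integers. We call the eigenvalue of largest real part the {\it top}.

\medskip\noindent
(C) {\it Let $c(t)\neq0$. The finite dimensional irreducible representations of $\cU$ with top $t$ correspond bijectively to the finite dimensional irreducible $\cS_t$-modules $N$. If $d\ne0$ on $N$, the representation is $\cK(N)$. If $d=0$ on $N$, it is the quotient of $\cK(N)$ by}
\begin{equation}\label{rad}
\Big\{V_1f_1+V_2f_2\ :\ \sum_iL_{ji}f_i=0,\ j=1,2\Big\}\oplus vN .
\end{equation}

Indeed, the converse of (A) applies to the top eigenspace $N$. This module is irreducible, because a submodule $N_0$ generates an invariant subspace whose top eigenspace is $N_0$. Conversely, let $N$ be irreducible, so that $d$ is a scalar. Every proper invariant subspace of $\cK(N)$ lies in $V_1N\oplus V_2N\oplus vN$. There is thus a largest one, $R$, and a unique irreducible quotient. The vectors of $R$ with $T=t-1$ are annihilated by the $W_j$, and those with $T=t-2$ by $w$. If $d\neq0$, then $ML=dI$ and (\ref{wv}) give $R=0$. If $d=0$, the space (\ref{rad}) contains $R$ and is invariant because $LM=0$, so it equals $R$.

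We come to the elliptic solution of (\ref{J}). Let $\theta_\alpha(z)=\theta_\alpha(z|\tau)$, $\alpha=1,\dots,4$, be the Jacobi theta functions. The odd one, $\theta\equiv\theta_1$, vanishes on $\Lambda=\mathbb Z+\tau\mathbb Z$. With $(s_1,s_2,s_3,s_4)=(I,\sigma_x,\sigma_y,\sigma_z)$ we set
\begin{equation}\label{ell}
\begin{gathered}
c(t)=\theta(2t\eta),\qquad b(t)=c(t-1)I,\\
\rho_t(s_\alpha)=r_\alpha(t)\,s_\alpha,\qquad r_\alpha(t)=c(t)\,\frac{\theta_\alpha((t-2)\eta)}{\theta_\alpha(-t\eta)} .
\end{gathered}
\end{equation}
The $r_\alpha$ are entire, because $\theta(2z)$ is a constant multiple of $\prod_\alpha\theta_\alpha(z)$. We denote the corresponding algebra by U$_{\tau,\eta}$osp(2,2). After division by $2\eta\theta'(0)$, the data tend for $\eta\to0$ to
\[
c=t,\qquad b=(t-1)I,\qquad \rho_t(X)=tX-(t-1)(\tr X)I,
\]
which are those of osp(2,2). In (D) and (E) we assume that no positive multiple of $\eta$ lies in $\Lambda$.

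\medskip\noindent
(D) {\it The data (\ref{ell}) satisfy (\ref{J}). If $c(t)c(t-1)\neq0$, then $\cS_t$ is the Sklyanin algebra with parameters $\tau,\eta$. If $c(t+j)\ne0$ for $-1\le j\le3$, then (\ref{PBW}) is a basis, and the number of its elements of degree $k$ in $V$ and $l$ in $W$ is the coefficient of $x^ky^l$ in}
\begin{equation}\label{hilb}
\frac{(1+x)^2(1+y)^2}{(1-xy)^4}.
\end{equation}
This is the undeformed count of ordered monomials in four fermionic and four bosonic generators.

For the proof, define signs by $s_\beta s_\alpha s_\beta=\chi_{\alpha\beta}s_\alpha$. Then $\rho_t(X)=\frac14\sum_{\alpha,\beta}\chi_{\alpha\beta}r_\beta(t)\,s_\alpha Xs_\alpha$, so that $\rho_t^\sharp(s_\alpha)=\rho_t^\flat(s_\alpha)=\frac12\sum_\beta\chi_{\alpha\beta}r_\beta(t)\,s_\alpha$. Both conditions (\ref{J}) become
\[
r_\alpha(t)\cdot\frac12\sum_\beta\chi_{\alpha\beta}\,r_\beta(t-1)=-c(t)\,c(t-2).
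\]
This is the case $x=(1-t)\eta$, $y=(t-2)\eta$ of the classical identity
\begin{equation}\label{four}
\frac12\sum_\beta\chi_{\alpha\beta}\frac{\theta_\beta(x+2y)}{\theta_\beta(x)}
=\frac{\theta(2y)}{\theta(2x)}\,\frac{\theta_\alpha(2x+y)}{\theta_\alpha(y)} .
\end{equation}
To verify it, note that both sides are multiplied by $\chi_{\alpha2}$ under $x\to x+\frac12$ and by $\chi_{\alpha4}e^{-2\pi iy}$ under $x\to x+\frac\tau2$. Modulo these shifts, each has a single simple pole, at $x=0$, with residue $\theta(2y)/2\theta'(0)$. The difference is entire, and its Fourier expansion shows that it vanishes for generic $y$, hence identically.

We identify $\cS_t$ by means of difference operators. Let
\[
\xi(z)=(\xi_1,\xi_2)=2^{-1/2}\big(\theta_4(z|\tfrac\tau2),\ \theta_3(z|\tfrac\tau2)\big),\qquad
\tilde\xi=\begin{pmatrix}-\xi_2\\ \xi_1\end{pmatrix}.
\]
These functions are even. The four standard product formulas (see the appendix of Ref.~\cite{Zab}) can be written
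\begin{equation}\label{prod}
\tilde\xi(x)\,\xi(y)=\frac12\sum_\alpha\kappa_\alpha\,\theta_\alpha(x+y)\,\theta_\alpha(x-y)\,s_\alpha,\qquad \kappa=(1,-1,-i,-1).
\end{equation}
Taking the trace and the part antisymmetric in $x,y$, we obtain
\begin{equation}\label{prod2}
\xi(y)\tilde\xi(x)=\theta(x+y)\theta(x-y),\qquad
\tilde\xi(x)\xi(y)-\tilde\xi(y)\xi(x)=\theta(x+y)\theta(x-y)\,I .
\end{equation}
Consider Sklyanin's $L$-operator in its factorised form \cite{KZ,Zab}, acting on meromorphic functions of $z$:
\begin{equation}\label{L}
L(\lambda,\mu)=\frac1{\theta(2z)}\Big(\tilde\xi(z-\lambda)\xi(z-\mu)\,e^{\eta\partial_z}-\tilde\xi(z+\lambda)\xi(z+\mu)\,e^{-\eta\partial_z}\Big).
\end{equation}
We put
\[
\lambda-\mu=t\eta,\qquad \lambda+\mu=g,\qquad L=L(\lambda,\mu),\qquad L'=L(\mu+\eta,\lambda-\eta).
\]
By (\ref{prod}), $L=\sum p_\alpha S_\alpha s_\alpha$ and $L'=\sum p'_\alpha S_\alpha s_\alpha$, where $p_\alpha=\theta_\alpha(-t\eta)$, $p'_\alpha=\theta_\alpha((t-2)\eta)$ and
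\begin{equation}\label{Sop}
S_\alpha=\frac{\kappa_\alpha}{2\theta(2z)}\Big(\theta_\alpha(2z-g)\,e^{\eta\partial_z}-\theta_\alpha(-2z-g)\,e^{-\eta\partial_z}\Big).
\end{equation}
In particular $\rho_t(L)=c(t)L'$.

In the product $LL'$, the terms in $e^{\pm2\eta\partial_z}$ contain the factor $\xi(z\mp\mu)\tilde\xi(z\mp\mu)=0$. The two other terms contain
\[
\xi(z\mp\mu)\,\tilde\xi(z\pm\mu\pm2\eta)=\pm\theta(2z\pm2\eta)\,\theta(2\mu+2\eta),
\]
and their sum is
\[
-\frac{\theta(2\mu+2\eta)}{\theta(2z)}\Big(\tilde\xi(z-\lambda)\xi(z+\lambda)-\tilde\xi(z+\lambda)\xi(z-\lambda)\Big).
\]
The substitution $(\lambda,\mu)\to(\mu+\eta,\lambda-\eta)$ is an involution. Using (\ref{prod2}), we thus recover the known quantum determinant relation
\begin{equation}\label{det}
LL'=L'L=\Delta\,I,\qquad \Delta=\theta(2\lambda)\,\theta(2\mu+2\eta).
\end{equation}
Hence (\ref{L}) represents $\cS_t$, with $d=c(t)\Delta$.

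Now let $c(t)c(t-1)\ne0$. All $p_\alpha$ are nonzero, so the expansion $L=\sum p_\alpha S_\alpha s_\alpha$ also defines generators $S_\alpha$ of the abstract algebra $\cS_t$. The equation $\tr LM=\tr ML$ holds identically. The sum and the difference of the traceless parts of $LM$ and $ML$ give the defining relations
\begin{equation}\label{six}
\begin{split}
(p_1p'_\gamma+p'_1p_\gamma)\,\{S_1,S_\gamma\}+i(p_\alpha p'_\beta+p'_\alpha p_\beta)\,[S_\alpha,S_\beta]&=0,\\
(p_1p'_\gamma-p'_1p_\gamma)\,[S_1,S_\gamma]+i(p_\alpha p'_\beta-p'_\alpha p_\beta)\,\{S_\alpha,S_\beta\}&=0,
\end{split}
\end{equation}
where $(\alpha,\beta,\gamma)$ is a cyclic permutation of $(2,3,4)$. None of them is trivial, since by Jacobi's addition formula
\[
(p_1p'_\gamma)^2-(p'_1p_\gamma)^2=\theta_\gamma(0)^2\,\theta(2\eta)\,c(t-1)\neq0 .
\]
Sklyanin's six relations link the same six pairs, each formed by a commutator and an anticommutator. They are obeyed by nonzero constant multiples of the operators (\ref{Sop}) \cite{Sk}. No anticommutator of two distinct operators (\ref{Sop}) vanishes. Indeed, its coefficient of $e^{2\eta\partial_z}$ is proportional to $\theta_\alpha(y)\theta_\beta(y+2\eta)+\theta_\beta(y)\theta_\alpha(y+2\eta)$ with $y=2z-g$, and this is nonzero at the zeros of $\theta_\alpha$. Each pair therefore obeys only one linear relation, up to a factor. So (\ref{six}) are Sklyanin's relations for rescaled generators.

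Smith and Stafford \cite{SS} proved that this algebra has no zero divisors and has the Hilbert series of a polynomial ring in four variables. Also $d\ne0$ in $\cS_t$, because $\Delta\ne0$ for generic $g$. Statement (B) now gives (\ref{hilb}), which completes the proof of (D).

The solution (\ref{ell}) is the generic one with scalar $b$, in the following sense. Suppose that (\ref{J}) holds at some $t$, with $c(t)b(t-1)$ a nonzero multiple of $I$. The identity $\tr(Y\rho^\sharp X)=\tr(X\rho^\flat Y)$ shows that the map $X\mapsto(\rho_tX)^\vee$ is symmetric for the form $\tr(XY^\vee)$. Assume that its eigenvalues have distinct nonzero squares. Unimodular changes of the bases $V_i$ and $W_j$ conjugate this map by an arbitrary element of SO$(4,\mathbb C)$, so we may arrange that $\rho_t(s_\alpha)=r_\alpha s_\alpha$. Choose $\tau$ and constants $A$ and $B\neq0$ such that the half-period values of the Weierstrass function are
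\[
e_\alpha=A+\frac{B}{1-r_\alpha^2/r_1^2},\qquad \alpha=2,3,4,
\]
where $e_\alpha$ is the value at the zero of $\theta_\alpha$. Choose $x,y$ with $\wp(x)=A$ and $\wp(y)=A+B$. Since $\wp-e_\alpha$ is proportional to $\theta_\alpha^2/\theta^2$, the $r_\alpha$ are proportional to $\pm\theta_\alpha(y)/\theta_\alpha(x)$. The signs are removed by the substitutions $y\to-y,\ y+1,\ y+\tau$. Thus $\rho_t$ is a multiple of the map (\ref{ell}) with step $\eta=-(x+y)/2$ and argument $-x/\eta$. This is Baxter's parametrisation of the eight-vertex weights \cite{Bax}, and (\ref{J}) is a form of the iterated inversion relations studied in Ref.~\cite{BMV}.

We can now write the projectivised representations. Inserting (\ref{L}) in (\ref{K}), we find $T=\diag(t,t-1,t-1,t-2)$ and
\begin{equation}\label{44}
\begin{gathered}
V_1=\begin{pmatrix}0&0&0&0\\1&0&0&0\\0&0&0&0\\0&0&1&0\end{pmatrix},\qquad
V_2=\begin{pmatrix}0&0&0&0\\0&0&0&0\\1&0&0&0\\0&-1&0&0\end{pmatrix},\\[2mm]
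W_1=\begin{pmatrix}0&L_{11}&L_{12}&0\\0&0&0&-L'_{12}\\0&0&0&-L'_{22}\\0&0&0&0\end{pmatrix},\qquad
W_2=\begin{pmatrix}0&L_{21}&L_{22}&0\\0&0&0&L'_{11}\\0&0&0&L'_{21}\\0&0&0&0\end{pmatrix}.
\end{gathered}
\end{equation}
By (A), and by continuity when $c(t)=0$, these operators represent U$_{\tau,\eta}$osp(2,2) for all complex $\lambda,\mu$.

When $\Delta=0$ there is a smaller realisation. For $2\omega\in\Lambda$, quasi-periodicity gives $\xi(z\pm\omega)=\varphi_\pm(z)\,\xi(z)G$, with exponential factors $\varphi_\pm$ and one constant invertible matrix $G$. This allows us to factor $L=\hat W\hat V$ into a column and a row.
\begin{itemize}
\item If $2\lambda\in\Lambda$, the columns $\tilde\xi(z\mp\lambda)$ are proportional. We take for $\hat W$ the multiplication by $\tilde\xi(z-\lambda)$, and $\hat V$ is a row of difference operators.
\item If $2\lambda\notin\Lambda$, then $\omega=\mu+\eta$ satisfies $2\omega\in\Lambda$, and
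\[
\xi(z\mp\mu)\,e^{\pm\eta\partial_z}=\varphi_\mp(z\pm\eta)\,e^{\pm\eta\partial_z}\,\xi(z)G .
\]
We take $\hat V=\xi(z)G$, and $\hat W$ is a column of difference operators.
\end{itemize}
In both cases $\hat Wf=0$ implies $f=0$. In the second case this is because the columns $\tilde\xi(z\mp\lambda)$ are independent for generic $z$, by (\ref{prod2}). We set
\begin{equation}\label{22}
V_i=\hat V_i\,\sigma_-,\qquad W_j=\hat W_j\,\sigma_+,\qquad T=\diag(t,t-1).
\end{equation}

The role of $P_m$ is played by the space $\Theta_m$ of homogeneous polynomials of degree $m$ in $\xi_1,\xi_2$. It consists of the even theta functions of order $2m$ and has dimension $m+1$.

\medskip\noindent
(E) {\it Let $c(t)c(t-1)\neq0$. For integers $m\ge0$ and $0\le j,k\le3$, put
\begin{equation}\label{par}
\lambda-\mu=t\eta,\qquad\lambda+\mu=m\eta+\tfrac12(j+k\tau),\qquad N=e^{-i\pi kz^2/\eta}\,\Theta_m .
\end{equation}
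If $\Delta\neq0$, the operators (\ref{44}) act irreducibly on $N\oplus N\oplus N\oplus N$. If $\Delta=0$, the operators (\ref{22}) give an irreducible representation on $N\oplus(\hat V_1N+\hat V_2N)$. Every finite dimensional irreducible representation of {\rm U}$_{\tau,\eta}${\rm osp(2,2)} with top $t$, except the one with $V=W=0$, is equivalent to one of these after multiplying $W$ by a nonzero constant.}
\medskip

We use the theorem of Smith and Staniszkis \cite{SSt} on the Sklyanin algebra at a point $\eta$ of infinite order. It states that Sklyanin's representations (\ref{Sop}) on $\Theta_m$, with $g=m\eta$, are irreducible, and that every nontrivial finite dimensional irreducible module is obtained from one of them by a graded automorphism. They also show that, up to a common rescaling of the generators, these automorphisms are the sixteen induced by the translations of the curve $y\mapsto(\theta_\alpha(2y))_\alpha$ by $\frac14\Lambda/\Lambda$.

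Such a translation acts through the formula
\[
\theta_\alpha\big(x-\tfrac12(j+k\tau)\big)=C_\alpha\,e^{i\pi kx}\,\theta_{\alpha'}(x),
\]
where the $C_\alpha$ are constants and $\alpha\mapsto\alpha'$ is a permutation. Apply it in (\ref{Sop}) with $g$ as in (\ref{par}) and $x=\pm2z-m\eta$. The resulting factors $e^{\pm2\pi ikz}$ are cancelled by the Gaussian, since
\[
e^{i\pi kz^2/\eta}\,e^{\pm\eta\partial_z}\,e^{-i\pi kz^2/\eta}=e^{-i\pi k\eta}\,e^{\mp2\pi ikz}\,e^{\pm\eta\partial_z}.
\]
So the spaces $N$ in (\ref{par}) carry exactly the twisted modules, up to a rescaling of $L$. That rescaling is produced by a rescaling of $W$.

By (C) and (D), it only remains to identify the irreducible quotient of $\cK(N)$. For $\Delta\ne0$ it is $\cK(N)$ itself, which is (\ref{44}). For $\Delta=0$, consider the map
\[
f_0+V_1f_1+V_2f_2+vf_3\ \longmapsto\ (f_0,\ \hat V_1f_1+\hat V_2f_2).
\]
Since $L=\hat W\hat V$ and $\hat W$ is injective, its kernel is the space (\ref{rad}). By (\ref{K}), the action induced on its image is (\ref{22}). Finally, the trivial $\cS_t$-module gives the representation $V=W=0$. This proves (E).

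The direct counterpart of (\ref{cl}) and (\ref{qop}) is the case $\lambda=n\eta$, $\mu=-\eta$, with $n$ a positive integer. Here $T=\diag(n+1,n)$ and
\begin{equation}\label{main}
V=\xi(z)\,\sigma_-,\qquad
W=\frac1{\theta(2z)}\Big(\tilde\xi(z-n\eta)\,e^{\eta\partial_z}-\tilde\xi(z+n\eta)\,e^{-\eta\partial_z}\Big)\sigma_+ .
\end{equation}
These operators act irreducibly on $\Theta_{n-1}\oplus\Theta_n$.

To recover (\ref{qop}), put $X=e^{2\pi iz}$ and $q^{1/2}=e^{2\pi i\eta}$, and let $\tau\to i\infty$. After constant changes of the bases $V_i$ and $W_j$, the row $\xi$ becomes $(1,X+X^{-1})$ and $\theta(2z)$ becomes $X-X^{-1}$. Then $W_2$ is proportional to the Askey--Wilson divided difference. Next put $X=x/\delta$, rescale the generators and let $\delta\to0$. We obtain $V=(1,x)\sigma_-$ and, with $\nu=x\partial_x$,
\begin{align*}
W_1&=-\big(q^{(\nu-n)/2}-q^{(n-\nu)/2}\big)\sigma_+=-(q-1)\,x^{n+1}D_qx^{-n}\,q^{(n-\nu)/2}\,\sigma_+,\\
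W_2&=x^{-1}\big(q^{\nu/2}-q^{-\nu/2}\big)\sigma_+=(q-1)\,D_q\,q^{-\nu/2}\,\sigma_+ .
\end{align*}
Up to constants and the dilatation $q^{-\nu/2}$, these are the operators (\ref{qop}). Scalar operators which raise and lower the order of theta functions, as in (\ref{main}), are known from the work of Rains \cite{Rains}. What is added here is the superalgebra (\ref{quad})--(\ref{R2}), (\ref{ell}) which they represent, together with its basis and its representation theory.

These results apply directly to Q.E.S. systems. Let $E$ be one of the function spaces in statement (E). By Burnside's theorem, every endomorphism of $E$ is a polynomial in the generators. Hence a matrix difference operator preserves $E$ if and only if it is the sum of such a polynomial and of an operator which annihilates $E$. For instance, by (\ref{prod2}), a linear combination of $1$, $T$ and the operators (\ref{main}) leads to the system
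\begin{gather*}
\frac{\phi_a(z-n\eta)\,\psi_2(z+\eta)-\phi_a(z+n\eta)\,\psi_2(z-\eta)}{\theta(2z)}=(\mathcal E-h)\,\psi_1(z),\\
\phi_{a'}(z)\,\psi_1(z)=(\mathcal E+h)\,\psi_2(z),
\end{gather*}
where $\phi_a(z)=\theta(z+a)\theta(z-a)$ and $a,a',h$ are arbitrary. Its solutions in $\Theta_{n-1}\oplus\Theta_n$ are the eigenvectors of a matrix of size $2n+1$. The operators (\ref{44}) remain a representation when $2t\eta$ or $2(t-1)\eta$ lies in $\Lambda$, and when $\eta$ has finite order, but we have not classified the irreducible representations in those cases. We also make no claim about a coproduct.

\end{document}
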